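\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\qedsymbol}{$\dashv$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}
\title{Separating Squares with Two Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson proved from a measurable cardinal that, for regular $\mu<\nu\leq\kappa$, the principle $\square^\mu(\kappa^+)$ can hold while no $\square(\kappa^+)$-sequence avoids a stationary set of ordinals of cofinality $\nu$. We give a short proof, which needs only a weakly compact cardinal. It replaces the three-step forcing that adds a square sequence, destroys stationary sets and adds a thread by one set of approximations carrying two orders. A small variation shows that the set of cofinalities at which a stationary set can be avoided is arbitrary.
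\end{abstract}
\maketitle

\section{Introduction}

Jensen's $\square_\kappa$ and Todorcevic's $\square(\kappa^+)$ both say that some coherent sequence of clubs on $\kappa^+$ has no thread. The first principle gives a reason, namely a bound on order types, and the second gives none. Between them lie principles in which the reason is confined to a stationary set, and their strength depends on the cofinality of the points of that set.

Lambie-Hanson \cite{lh} was led by a study of covering matrices to two such families, $\square^\mu(\kappa^+)$ and $\square(\kappa^+,T)$, and he determined the implications among them at $\omega_2$. His main separation result is \cite[Theorem 3.15]{lh}. It says that if $\mu<\nu\leq\kappa$ are regular and $\lambda>\kappa$ is measurable with $2^\lambda=\lambda^+$, then in some forcing extension preserving the cardinals $\leq\kappa$, $\square^\mu(\kappa^+)$ holds and $\square(\kappa^+,T)$ fails for all stationary $T\subseteq S^{\kappa^+}_\nu$. The proof adapts a method of Cummings, Foreman and Magidor \cite{cfm}. After a Levy collapse, one adds a square sequence and then iteratively destroys the stationary sets that a third forcing, which threads the sequence, would destroy. An induction on the length of the iteration produces a closed dense subset of the three-step forcing, and an elementary embedding is lifted through the iteration. The method was developed further in \cite{lh2}, \cite{fh} and \cite{hlh}. The last two papers isolate the use of large cardinals in an indestructibility hypothesis, but they keep the three steps and the iteration of club shooting.

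We prove the theorem again, from a weakly compact cardinal and with no assumption on cardinal arithmetic (Theorem \ref{main}). We keep the collapse, the bookkeeping of length $\lambda^+$, and the idea of shooting clubs that are guided by a generic thread. Requirement (U) below comes from the dense sets in \cite[Lemma 3.17]{lh}, and Section 2 consists of standard arguments. The simplification comes from requirement (P), which admits a point into a club exactly when an earlier condition has vouched for it. This has three effects. The threading forcing becomes a second order on the same approximations, and no names for stationary sets appear. Closure no longer depends on density, and density follows from one pass through the support of a condition, with no induction on the length of the forcing. Finally, $\square^\mu(\kappa^+)$ is verified directly in the final model, so neither strategic closure nor Shelah's lemma on preserving stationary sets is needed. Section 4, which is not part of this proof, obtains all the non-implications in the diagram of \cite{lh} from the same construction.

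We follow \cite{jech} for notation, and we number the results of \cite{lh} as in its arXiv version. For a set $C$ of ordinals, $C'$ is the set of limit ordinals $\gamma<\sup C$ with $\sup(C\cap\gamma)=\gamma$. We write $S^\lambda_\mu$ for $\{\alpha<\lambda\mid\cf(\alpha)=\mu\}$, and similarly $S^\lambda_{\geq\mu}$. Regular cardinals are infinite. A poset is $\lambda$-closed ($\lambda$-directed closed) if every descending sequence (directed set) of fewer than $\lambda$ conditions has a lower bound.

\section{Threads}

\begin{definition}
Let $\mu<\lambda$ be regular cardinals.
\begin{enumerate}
\item A {\em coherent sequence of width ${<}\kappa$} on $\lambda$ is a sequence $\langle\mathcal{D}_\alpha\mid\alpha\in\lim(\lambda)\rangle$ in which $\mathcal{D}_\alpha$ is a nonempty set of fewer than $\kappa$ clubs in $\alpha$, and $D\cap\gamma\in\mathcal{D}_\gamma$ whenever $D\in\mathcal{D}_\alpha$ and $\gamma\in D'$. A {\em thread} through it is a club $F\subseteq\lambda$ with $F\cap\gamma\in\mathcal{D}_\gamma$ for all $\gamma\in F'$.
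\item If no width is mentioned, each $\mathcal{D}_\alpha$ is a singleton $\{D_\alpha\}$, and we write $\vec{D}=\langle D_\alpha\mid\alpha\in\lim(\lambda)\rangle$. A {\em $\square(\lambda)$-sequence} is such a sequence with no thread.
\item $\vec{D}$ {\em avoids} $T$ if $T\cap\bigcup_\alpha D'_\alpha=\emptyset$. The principle $\square(\lambda,T)$ says that some $\square(\lambda)$-sequence avoids $T$.
\item $\square^\mu(\lambda)$ says that there is a $\square(\lambda)$-sequence $\vec{D}$ such that, for stationarily many $\alpha\in S^\lambda_\mu$, the set $\{\gamma\in D_\alpha\mid\mu\text{ divides }\otp(D_\alpha\cap\gamma)\}$ is bounded in $\alpha$.
\end{enumerate}
\end{definition}

If $F$ is a thread through $\vec{D}$, then $F'\subseteq\bigcup_\alpha D'_\alpha$, and the clubs $D_\alpha$ for $\alpha\in F'$ have distinct order types. So a coherent sequence that avoids a stationary set has no thread, and a coherent sequence with $\otp(D_\alpha)=\mu$ for stationarily many $\alpha$ witnesses $\square^\mu(\lambda)$.

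The next lemma is a familiar one (compare \cite{cfm} and \cite[Claim 3.14]{lh}). We allow width ${<}\kappa$ only for the sake of Section 4.

\begin{lemma}\label{branch}
Let $\kappa$ be regular and uncountable. A $\kappa$-closed forcing adds no new thread through a coherent sequence of width ${<}\kappa$ on $\kappa^+$.
\end{lemma}

\begin{proof}
Suppose that $s_0$ forces $\dot{F}$ to be a new thread through $\langle\mathcal{D}_\alpha\mid\alpha\in\lim(\kappa^+)\rangle$. Choose a descending sequence $\langle s_i\mid i<\kappa\rangle$, conditions $r_i\leq s_i$ and ordinals $\alpha_i<\kappa^+$ such that $r_i$ and $s_{i+1}$ give opposite answers to whether $\alpha_i\in\dot{F}$. Let $\gamma_0<\kappa^+$ be above every $\alpha_i$. Any two of the $r_i$ then disagree about $\dot{F}\cap\gamma_0$.

Now strengthen all the $r_i$ in $\omega$ rounds. In round $n$, make each of them force some ordinal above $\gamma_n$ into $\dot{F}$, and let $\gamma_{n+1}<\kappa^+$ be above these $\kappa$ ordinals. Put $\gamma=\sup_n\gamma_n$. For each $i$, a lower bound of the successive extensions of $r_i$ forces $\gamma\in\dot{F}'$, so some further extension decides which member of $\mathcal{D}_\gamma$ equals $\dot{F}\cap\gamma$. This gives $\kappa$ distinct members of $\mathcal{D}_\gamma$, a contradiction.
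\end{proof}

We use the absorption property of the Levy collapse; see \cite{magidor} or \cite[\S 14]{cummings}.

\begin{fact}\label{absorb}
If $\kappa$ is regular, $\kappa<\lambda=\lambda^{<\kappa}$, and $\UU$ is a $\kappa$-closed poset of size at most $\lambda$, then $\UU\times\Coll(\kappa,\lambda)$ is forcing equivalent to $\Coll(\kappa,\lambda)$.
\end{fact}

Veli\v{c}kovi\'c \cite{velickovic} showed that $\square(\lambda)$ fails after the Levy collapse of a weakly compact $\lambda$. The usual lifting argument gives an indestructible form of this.

\begin{proposition}\label{threads}
Let $\kappa$ be regular and uncountable, let $\lambda>\kappa$ be weakly compact, and let $G$ be $\Coll(\kappa,{<}\lambda)$-generic over $V$. In $V[G]$, every $\lambda$-directed closed poset $\UU$ of size at most $\lambda$ forces that all coherent sequences of width ${<}\kappa$ on $\lambda$ have threads.
\end{proposition}

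\begin{proof}
We may assume that $\UU\subseteq\lambda$. Let $h$ be $\UU$-generic over $V[G]$, and let $\vec{\mathcal{D}}\in V[G][h]$ be such a sequence. Each $\mathcal{D}_\alpha$ lies in $H(\lambda)^{V[G]}$, so $\vec{\mathcal{D}}$ has a name $\dot{\mathcal{D}}\in H(\lambda^+)^{V[G]}$. In $V$, take a transitive $M\prec H(\lambda^+)$ of size $\lambda$, closed under ${<}\lambda$-sequences, with $\lambda\in M$ and $\UU,\dot{\mathcal{D}}\in M[G]$. Weak compactness gives an elementary $j:M\to N$ with $N$ transitive and critical point $\lambda$ (see \cite[\S 16]{cummings}). We have $M\subseteq N$, since each element of $M$ is coded by a set $X\subseteq\lambda$ in $M$, and $X=j(X)\cap\lambda$.

Let $\RR=\Coll(\kappa,[\lambda,j(\lambda)))^N$, and let $K$ be $\RR$-generic over $V[G][h]$. By Fact \ref{absorb}, $\RR$ is equivalent to $\UU\times\RR$ in $N[G]$. Hence $N[G][h][K]=N[G^+]$ for some $G^+\supseteq G$ that is $j(\Coll(\kappa,{<}\lambda))$-generic over $N$, and $j$ lifts to a map $M[G]\to N[G^+]$. This map fixes $H(\lambda)^{V[G]}$ pointwise.

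In $N[G^+]$, the set $h=j[h]$ is a directed subset of $j(\UU)$ of size less than $j(\lambda)$, so it has a lower bound $u$. Then $u$ forces that $j(\dot{\mathcal{D}})$ is coherent and agrees with $\vec{\mathcal{D}}$ below $\lambda$. As $j(\UU)$ adds no subsets of $\lambda$, some extension of $u$ forces a particular $F\in N[G^+]$ into $j(\dot{\mathcal{D}})_\lambda$. This $F$ is a thread through $\vec{\mathcal{D}}$. In $N[G][h]$ we have $\lambda=\kappa^+$, and $\RR$ is $\kappa$-closed there. So $F\in N[G][h]\subseteq V[G][h]$ by Lemma \ref{branch}.
\end{proof}

\section{Squares}

Let $\kappa$ be regular and uncountable, and let $\lambda>\kappa$ be weakly compact. First add a Cohen subset of $\lambda^+$. This forces $2^\lambda=\lambda^+$ and adds no $\lambda$-sequences of ordinals, so $\lambda$ stays weakly compact. Then force with $\Coll(\kappa,{<}\lambda)$, and call the result $W$. We work in $W$, where $\lambda=\kappa^+=\lambda^{<\lambda}$, $2^\lambda=\lambda^+$, and the conclusion of Proposition \ref{threads} holds.

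Fix a set $\Gamma$ of regular cardinals $\leq\kappa$, and let $A=\{\alpha<\lambda\mid\cf(\alpha)\in\Gamma\}$. We shall add a coherent sequence together with $\lambda^+$ clubs, which will prevent every coherent sequence from avoiding a stationary subset of $A$.

\begin{definition}
An {\em approximation} is a pair $p=(\langle C^p_\alpha\mid\alpha\leq\beta^p\rangle,e^p)$, with $\beta^p<\lambda$, such that:
\begin{enumerate}
\item $C^p_\alpha$ is a closed subset of $\alpha$, which contains $0$ if $\alpha>0$ and is unbounded in $\alpha$ if $\alpha$ is a limit ordinal.
\item $C^p_\gamma=C^p_\alpha\cap\gamma$ for {\em every} $\gamma\in C^p_\alpha$.
\item $e^p$ is a function on a subset of $\lambda^+$ of size less than $\lambda$, and its values are nonempty closed bounded subsets of $\lambda$.
\end{enumerate}
We write $q\leq p$ if the first component of $q$ end-extends that of $p$, $\dom(e^q)\supseteq\dom(e^p)$, and $e^q(\eta)$ end-extends $e^p(\eta)$ for all $\eta\in\dom(e^p)$. Let $t^p=C^p_{\beta^p}\cup\{\beta^p\}$. We write $q\leq^*p$ if $q\leq p$ and $\beta^p\in t^q$, or equivalently if $q\leq p$ and $t^q$ end-extends $t^p$.
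\end{definition}

One should think of $t^p$ as an attempt at a thread. A $\leq$-extension may abandon the attempt, and a $\leq^*$-extension must continue it. We need three operations on approximations.
\begin{itemize}
\item $p\rest\eta$ is $p$ with $e^p$ replaced by $e^p\rest\eta$. This operation preserves both orders.
\item For $\gamma\leq\beta^p$, $p[\gamma]$ is $p$ with the one extra entry $C_{\beta^p+1}=C^p_\gamma\cup\{\gamma\}$. It resumes an earlier attempt: if $q\leq p$, then $q[\beta^p]\leq^*p$.
\item If $X$ is a nonempty $\leq^*$-directed set of fewer than $\lambda$ approximations, then $q=\lim X$ is defined as follows. Let $\beta^q=\sup_{p\in X}\beta^p$, keep all the entries $C^p_\alpha$ for $p\in X$, and let $C^q_{\beta^q}=\bigcup_{p\in X}C^p_{\beta^p}$. For $\eta\in\bigcup_{p\in X}\dom(e^p)$, let $e^q(\eta)$ be the union of the sets $e^p(\eta)$ together with its supremum.
\end{itemize}
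In the last case the sets $t^p$ form a chain under end-extension, so $q$ is an approximation and $q\leq^*p$ for all $p\in X$. The only point of $e^q(\eta)$ that can be new is its maximum.

\begin{definition}
By recursion on $\xi\leq\lambda^+$ we define posets $(\PP_\xi,\leq)$ and $(\UU_\xi,\leq^*)$. If $\xi<\lambda^+$, we then fix a $\UU_\xi$-name $\dot{F}_\xi$ for a club in $\lambda$. The notation $u\Vdash_\eta\varphi$ means that $u\in\UU_\eta$ and $u$ forces $\varphi$ in $\UU_\eta$.

$\PP_\xi$ consists of the approximations $p$ with $\dom(e^p)\subseteq\xi$ such that, for each $\eta\in\dom(e^p)$,
\begin{itemize}
\item[(P)] for every $\alpha\in e^p(\eta)\cap A$ there is $u$ with $p\rest\eta\leq u$ and $u\Vdash_\eta\alpha\in\dot{F}_\eta$.
\end{itemize}
$\UU_\xi$ consists of those $p\in\PP_\xi$ such that, for each $\eta\in\dom(e^p)$,
\begin{itemize}
\item[(U)] $p\rest\eta\Vdash_\eta\max e^p(\eta)\in\dot{F}_\eta$.
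\end{itemize}
Let $\PP=\PP_{\lambda^+}$ and $\UU=\UU_{\lambda^+}$.
\end{definition}

The names $\dot{F}_\eta$ are arbitrary for now. Both sequences of posets increase with $\xi$, and $p\mapsto p\rest\eta$ maps $\PP_\xi$ to $\PP_\eta$ and $\UU_\xi$ to $\UU_\eta$ for $\eta\leq\xi$. A witness $u$ to (P) for $p$ is also a witness for every approximation $q\leq p$. Therefore, {\em when a condition is extended, {\rm (P)} has to be checked only at those new points of the sets $e(\eta)$ that lie in $A$.}

In particular, $p[\gamma]\in\PP_\xi$ whenever $p\in\PP_\xi$. Within $\PP$ we can also make $\beta^p$ as large as we like, by appending the entries $C_\alpha=\{0\}\cup(\beta^p,\alpha)$, and we can start or lengthen any $e^p(\eta)$ with a large successor ordinal. Thus $\PP$ adds a coherent sequence $\vec{C}$ on $\lambda$ and, for each $\eta<\lambda^+$, a club $E_\eta\subseteq\lambda$, the union of the sets $e^p(\eta)$ for $p$ in the generic filter.

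\begin{lemma}\label{closed}
If $X\subseteq\UU_\xi$ is nonempty, $\leq^*$-directed and of size less than $\lambda$, then $\lim X\in\UU_\xi$. In particular, $\UU_\xi$ is $\lambda$-directed closed.
\end{lemma}

\begin{proof}
Let $q=\lim X$. We verify (P) and (U) by induction on $\eta\in\dom(e^q)$, so we may assume that $q\rest\eta\in\UU_\eta$. If $p\in X$ and $\eta\in\dom(e^p)$, then $q\rest\eta\leq^*p\rest\eta$, so $q\rest\eta\Vdash_\eta\max e^p(\eta)\in\dot{F}_\eta$. Since $\dot{F}_\eta$ is closed, $q\rest\eta\Vdash_\eta\max e^q(\eta)\in\dot{F}_\eta$. This is (U), and it shows that $q\rest\eta$ witnesses (P) at the only point that can be new.
\end{proof}

\begin{lemma}\label{dense}
For every $p\in\PP_\xi$ there is $u\in\UU_\xi$ with $u\leq^*p$.
\end{lemma}

\begin{proof}
List $\dom(e^p)$ increasingly as $\langle\eta_i\mid i<\theta\rangle$, and put $\eta_\theta=\xi$. We build a $\leq^*$-descending sequence $\langle u_i\mid i\leq\theta\rangle$ with $u_i\in\UU_{\eta_i}$ and $u_i\leq^*p\rest\eta_i$; then $u_\theta$ is as required. Start with $u_0=p\rest\eta_0$, whose second component is empty, and use Lemma \ref{closed} at limit stages. Given $u_i$, choose $v\leq^*u_i$ and $\alpha>\max e^p(\eta_i)$ with $v\Vdash_{\eta_i}\alpha\in\dot{F}_{\eta_i}$. Let $u_{i+1}$ be $v$ with the extra coordinate $e(\eta_i)=e^p(\eta_i)\cup\{\alpha\}$. Then (U) holds at $\eta_i$, and $v$ witnesses (P) at the new point $\alpha$.
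\end{proof}

\begin{corollary}\label{proj}
If $u\in\UU_\xi$, $p\in\PP_\xi$ and $p\leq u$, then there is $v\in\UU_\xi$ with $v\leq p$ and $v\leq^*u$. Hence the inclusion of $\UU_\xi$ in $\PP_\xi$ is a projection, and $\PP_\xi$ adds no sequences of ordinals of length less than $\lambda$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{dense} to $p[\beta^u]$. The inclusion is therefore a projection, as it preserves order and the two posets have the same greatest element. The last assertion follows from Lemma \ref{closed}.
\end{proof}

So the $\leq$-upward closure of a $\UU_\xi$-generic filter is $\PP_\xi$-generic, and we use it to interpret $\PP_\xi$-names in extensions by $\UU_\xi$.

\begin{lemma}\label{cc}
For $\xi<\lambda^+$, $\PP_\xi$ is a complete suborder of $\PP$ of size $\lambda$. Moreover, $\PP$ has the $\lambda^+$-chain condition.
\end{lemma}

\begin{proof}
The size is given by $\lambda^{<\lambda}=\lambda$. If $p\in\PP$ and $r\leq p\rest\xi$ lies in $\PP_\xi$, then adjoining $e^p\rest[\xi,\lambda^+)$ to $r$ gives a common extension of $p$ and $r$. Thus $\PP_\xi$ is a complete suborder. By the $\Delta$-system lemma, among any $\lambda^+$ conditions there are two, $p$ and $q$, with the same first component and with $e^p\cup e^q$ a function. That first component and $e^p\cup e^q$ form a common extension.
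\end{proof}

\begin{lemma}\label{stat}
If $\mu\leq\kappa$ is regular and smaller than every member of $\Gamma$, then $\PP$ forces that $\{\alpha<\lambda\mid\otp(C_\alpha)=\mu\}$ is stationary.
\end{lemma}

\begin{proof}
Let $p\in\PP$, and let $\dot{K}$ be a name for a club in $\lambda$. We build a $\leq^*$-descending sequence $\langle p_i\mid i\leq\mu\rangle$ in $\PP$, writing $\beta_i$ for $\beta^{p_i}$. Let $p_0=p[0]$. Given $p_i$, find $r\leq p_i$ that forces some ordinal in $(\beta_i,\beta^r]$ into $\dot{K}$, and let $p_{i+1}=r[\beta_i]$. At a limit $i\leq\mu$, let $p_i=\lim\{p_k\mid k<i\}$. Any new point of $e^{p_i}(\eta)$ has cofinality $\cf(i)\leq\mu$, so it is not in $A$, and hence $p_i\in\PP$.

By induction, $C^{p_i}_{\beta_i}=\{0\}\cup\{\beta_k\mid k<i\}$. So $p_\mu\leq p$ forces both $\otp(C_{\beta_\mu})=\mu$ and $\beta_\mu\in\dot{K}$.
\end{proof}

We now choose the names. Let $\langle x_\eta\mid\eta<\lambda^+\rangle$ list $H(\lambda^+)$ with each element appearing unboundedly often. The poset $\UU_\eta$ depends only on the names $\dot{F}_\zeta$ for $\zeta<\eta$, and it is $\lambda$-directed closed and of size at most $\lambda$. If $x_\eta$ is a $\PP_\eta$-name, Proposition \ref{threads} lets us choose $\dot{F}_\eta$ so that $\UU_\eta$ forces
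\begin{equation}\tag{$*$}
\text{if $x_\eta$ is a coherent sequence $\vec{D}$ on $\lambda$, then $\dot{F}_\eta\subseteq\textstyle\bigcup_\beta D'_\beta$.}
\end{equation}
Indeed, the set of limit points of a thread will do. In all other cases, let $\dot{F}_\eta$ name $\lambda$.

\begin{proposition}\label{avoid}
$\PP$ forces that no coherent sequence on $\lambda$ avoids a stationary subset of $A$.
\end{proposition}

\begin{proof}
Let $H$ be $\PP$-generic over $W$, and let $\vec{D}\in W[H]$ be coherent. Since $\vec{D}$ is coded by a subset of $\lambda\times\lambda$, Lemma \ref{cc} gives an $\eta<\lambda^+$ such that $x_\eta$ is a $\PP_\eta$-name that $H_\eta=H\cap\PP_\eta$ interprets as $\vec{D}$. It suffices to show that $E_\eta\cap A\subseteq\bigcup_\beta D'_\beta$.

Let $\alpha\in E_\eta\cap A$. By (P), there is $u\in H_\eta$ with $u\Vdash_\eta\alpha\in\dot{F}_\eta$. Suppose that $\alpha\notin\bigcup_\beta D'_\beta$. Then some $p\leq u$ forces in $\PP_\eta$ that $x_\eta$ is a coherent sequence avoiding $\{\alpha\}$. By Corollary \ref{proj}, there is $v\in\UU_\eta$ with $v\leq p$ and $v\leq^*u$. In $\UU_\eta$, the condition $v$ forces both that $x_\eta$ is a coherent sequence avoiding $\{\alpha\}$ and that $\alpha\in\dot{F}_\eta$. This contradicts $(*)$.
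\end{proof}

\begin{theorem}\label{main}
Suppose that $\mu<\nu\leq\kappa$ are regular cardinals and $\lambda>\kappa$ is weakly compact. Then there is a forcing extension, preserving all cardinals $\leq\kappa$, in which $\lambda=\kappa^+$, $\square^\mu(\kappa^+)$ holds, and $\square(\kappa^+,T)$ fails for every stationary $T\subseteq S^{\kappa^+}_{\geq\nu}$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of regular cardinals in $[\nu,\kappa]$, and force with $\PP$ over $W$. The passage to $W$ preserves cardinals and cofinalities $\leq\kappa$. By Corollary \ref{proj}, we still have $\lambda=\kappa^+$ and $A=S^\lambda_{\geq\nu}$ in the extension by $\PP$. The sequence $\vec{C}$ witnesses $\square^\mu(\lambda)$ by Lemma \ref{stat}, and Proposition \ref{avoid} gives the rest.
\end{proof}

Measurable cardinals are weakly compact, so this contains \cite[Theorem 3.15]{lh}.

\section{Other Cofinalities}

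We finish by letting $\Gamma$ be arbitrary. Recall that $\square_{\kappa,<\kappa}$ asserts the existence of a coherent sequence of width ${<}\kappa$ on $\kappa^+$ whose clubs all have order type at most $\kappa$.

\begin{theorem}\label{general}
Let $\kappa$ be regular and uncountable, let $\lambda>\kappa$ be weakly compact, and let $\Gamma$ be a set of regular cardinals $\leq\kappa$. There is a forcing extension, preserving cardinals and cofinalities $\leq\kappa$, in which $\lambda=\kappa^+$, $\square_{\kappa,<\kappa}$ fails, and, for each regular $\mu\leq\kappa$:
\begin{enumerate}
\item $\square(\lambda,S)$ holds for some stationary $S\subseteq S^\lambda_\mu$ if and only if $\mu\notin\Gamma$.
\item If $\mu$ is smaller than every member of $\Gamma$, then $\square^\mu(\lambda)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Give each approximation a third component $S^p$, a set of limit ordinals $\leq\beta^p$ that is disjoint from every $C^p_\alpha$. For $q\leq p$, require also that $S^q\cap(\beta^p+1)=S^p$. In forming $\lim X$, take the union of the third components; the other operations leave this component unchanged. Define $p[\gamma]$ only when $\gamma\notin S^p$. Add the requirement $\beta^p\notin S^p$ to the definition of $\UU_\xi$ and to the hypothesis of Lemma \ref{dense}, and in the $\Delta$-system argument ask that the third components agree as well.

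The proofs of Section 3 then go through. Indeed, we formed $p[\gamma]$ only when $\gamma$ was $0$, or $\beta^u$ for some $u\in\UU_\xi$ above $p$, or one of the $\beta_i$ of Lemma \ref{stat}, and none of these lies in $S^p$. Also, we applied Lemma \ref{dense} only to conditions whose top ordinal is a successor. So (2) holds, and so does (1) for $\mu\in\Gamma$.

Let $\mu\notin\Gamma$, and let $S$ be the union of the generic third components. Then $\vec{C}$ avoids $S$, so for (1) it is enough to show that $S\cap S^\lambda_\mu$ is stationary. Given $p$ and a name $\dot{K}$ for a club, repeat the recursion of Lemma \ref{stat}, but use Lemma \ref{dense} to take $p_0\leq^*p[0]$ and $p_{i+1}\leq^*r[\beta_i]$ in $\UU$. By Lemma \ref{closed}, the recursion continues through limit stages. Let $q$ be $p_\mu$ with $\beta_\mu$ added to its third component. This is an approximation below every $p_i$ with $i<\mu$. The new points of the sets $e^q(\eta)$ have cofinality $\mu$, so they are not in $A$, and $q\in\PP$. Finally, $q$ forces $\beta_\mu\in\dot{K}\cap S\cap S^\lambda_\mu$.

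If $\square_{\kappa,<\kappa}$ held in the extension, then by Lemma \ref{cc} some condition in some $\PP_\xi$, $\xi<\lambda^+$, would force in $\PP_\xi$ that it holds. Force with $\UU_\xi$ below an extension of that condition. Then $\lambda$ remains regular, and by Proposition \ref{threads} the witnessing sequence has a thread $F$. But $\otp(F\cap\gamma)>\kappa$ for large $\gamma\in F'$, a contradiction.
\end{proof}

The case $\Gamma=\emptyset$ gives the separation proved in \cite[Theorem 3.12]{lh}. The case in which $\Gamma$ consists of all regular cardinals below $\kappa$ gives the non-implication drawn from \cite[Theorem 3.19]{lh}. It does not replace that theorem, which starts from only a Mahlo cardinal in $L$ and also yields stationary reflection.

For $\kappa=\omega_1$, three choices of $\Gamma$ account for every non-implication in the final diagram of \cite{lh}. In the table, $\mathrm{Av}(\mu)$ means that $\square(\omega_2,S)$ holds for some stationary $S\subseteq S^{\omega_2}_\mu$. The negative entries for $\square^\omega$ and $\square^{\omega_1}$ use the ZFC implications \cite[Propositions 3.4 and 3.5]{lh}.
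\[
\begin{array}{c|cccccc}
\Gamma & \square_{\omega_1} & \square^{\omega_1}(\omega_2) & \square^{\omega}(\omega_2) & \mathrm{Av}(\omega) & \mathrm{Av}(\omega_1) & \square(\omega_2)\\ \hline
\emptyset & \text{no} & \text{yes} & \text{yes} & \text{yes} & \text{yes} & \text{yes}\\
\{\omega_1\} & \text{no} & \text{no} & \text{yes} & \text{yes} & \text{no} & \text{yes}\\
\{\omega\} & \text{no} & \text{no} & \text{no} & \text{no} & \text{yes} & \text{yes}
\end{array}
\]

\end{document}
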